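\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\epsilon}
\newcommand{\wb}{\omega_{\mathrm b}}
\newcommand{\wL}{\omega_{\mathrm L}}
\newcommand{\ares}{\alpha_{\mathrm{res}}}
\newcommand{\bu}{\mathbf u}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Trapping of moving breathers by a repulsive impurity in a Klein--Gordon chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a moving breather that meets an impurity in an infinite chain of Morse oscillators. Simulations led to the conjecture that a repulsive impurity, whose linear mode vibrates in zigzag, cannot trap it. We prove that the conjecture is false. For every sufficiently weak repulsive impurity and every coupling below $3/4$, the full lattice equations have a solution that starts as a small moving breather and is trapped for all time, with all its energy. For small breathers of fixed speed and impurities of any strength, we also prove an explicit formula for the oscillation left behind. It is of the order of the incident amplitude exactly when the zigzag mode resonates with the second harmonic of the breather.
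\end{abstract}

\maketitle

\section{Introduction}

Anharmonic lattices can hold energy in localised oscillations called discrete breathers \cite{ST88,MA94}. Some of these oscillations travel \cite{CAT96}, and it is natural to ask when a defect can stop them. Forinash, Peyrard and Malomed studied this question for weak nonlinearity \cite{FPM94}.

Cuevas, Palmero, Archilla and Romero \cite{CPAR02} simulated a Morse chain in which the depth of one well is multiplied by $1+\alpha$. They concluded that trapping requires $\ares<\alpha<0$. At $\ares$, the nonlinear local mode (NLLM) with the frequency of the breather bifurcates from the linear local mode (LLM). An NLLM also exists for $\alpha>0$, but it vibrates in phase while the LLM vibrates in zigzag. They conjectured that this mismatch forbids trapping, and made this part of their \emph{trapping hypothesis} \cite{CPAR03}. Simulations of the discrete Nonlinear Schr\"odinger equation (NLS) gave the same picture \cite{P08}, and a similar resonance criterion was proposed for the continuous NLS \cite{GHW04}.

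The rigorous results on collisions known to us concern the continuous NLS with a point defect. They cover fast solitons \cite{HMZ07,DH09} and slow ones \cite{HZ07,CN26}. The closest to ours is that of Holmer and Zworski \cite{HZ07}: near a defect of small strength $\gamma$, a slow soliton moves as a particle for times of order $|\gamma|^{-1/2}\log(1/|\gamma|)$. Their effective particle can come to rest on top of the barrier. Le Coz et al.\ \cite{LC08} proved that the standing wave on a repulsive defect is unstable, and observed numerically that it drifts away. These works suggest a mechanism for trapping. They do not give it for infinite time, nor in the chain, where the NLS approximation expires and the norm is not conserved. Small static breathers of the chain are constructed in \cite{JSC09,BPP10}.

Here we prove two results for the chain itself. The first is that complete and permanent trapping occurs for $\alpha>0$. Hence neither $\ares<\alpha<0$ nor the agreement of the vibration patterns is necessary. To our knowledge, permanent trapping of a moving breather had not been proved in this chain for either sign of $\alpha$.

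The second result determines what a breather of fixed speed leaves at an impurity of any strength. It holds for an open set of initial data, and it exhibits a resonance which is absent from the NLS and occurs only for $\alpha>0$. Both results concern breathers of small amplitude.

\section{Model and localised solutions}

\subsection{The chain}

The Hamiltonian of \cite{CPAR02} is
\[
H=\sum_{n\in\mathbb Z}\Big(\tfrac12\dot u_n^2+\tfrac12w_n(e^{-u_n}-1)^2+\tfrac12C(u_n-u_{n-1})^2\Big),\qquad w_n=1+\alpha\delta_{n0},
\]
with $C>0$ and $\alpha\ge-1$. With $(\Delta u)_n=u_{n+1}-2u_n+u_{n-1}$, the equations of motion are
\begin{equation}\label{kg}
\ddot u+Lu=w\,g(u),\qquad L=w-C\Delta,\qquad g(u)=u-e^{-u}+e^{-2u}=\tfrac32u^2-\tfrac76u^3+\cdots .
\end{equation}
We write $\bu=(u,\dot u)$. The $\ell^2$ norm is $\|\cdot\|$, and $\|y\|_\pm=\|(1+n^2)^{\pm1}y\|$. Solutions in $\ell^2$ are global, since $H$ bounds $\|\dot u\|$. The letters $K,c$ denote positive constants, which may change from line to line and never depend on the amplitude $\e$.

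\subsection{Linear modes}

Phonons have frequency $\omega(q)=(1+4C\sin^2(q/2))^{1/2}$ and velocity $v=\omega'(q)$. A wave incident from the left has the profile
\[
\varphi_n=e^{iqn}+\mathcal Re^{iq|n|},\qquad \mathcal R=\frac{\alpha}{2iC\sin q-\alpha},\qquad \mathcal T=1+\mathcal R .
\]
For $\alpha\ne0$ there is one LLM, which we take real with $\|\phi\|=1$:
\[
\phi_n=\phi_0r^{|n|},\qquad \alpha=C(r-1/r),\quad |r|<1,\qquad
\wL^2=1+2C+\operatorname{sgn}(\alpha)\sqrt{\alpha^2+4C^2}>0 .
\]
It is orthogonal to $\varphi$, and it vibrates in zigzag ($r<0$) exactly when $\alpha>0$. Its frequency equals a given $\wb<1$ at $\ares=-\sqrt{(1-\wb^2)(1+4C-\wb^2)}$.

\subsection{Static and moving breathers}

Let $\wb^2=1-\e^2$ and $h=\e/\sqrt C$. To leading order, a slow breather of rest frequency $\wb$ is the state in which $u+i\dot u$ equals
\begin{equation}\label{mb}
\mathcal B(X,p,\vartheta)_n=\sqrt2\,\e\,e^{i\vartheta+iphn}\sech(hn-X).
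\end{equation}
Its width is $1/h$ sites, its centre is $X/h$, its velocity is $Chp$, and its norm is of order $\e^{1/2}$.

For a weak repulsive impurity we put
\begin{equation}\label{scal}
\alpha=\gamma Ch,\quad 0<\gamma<1,\qquad \kappa=1-\gamma/2,\qquad \Omega^2=1-\kappa^2\e^2,\qquad \tau=\frac{\e^2t}{2\Omega}.
\end{equation}
Denote sampling by $[\psi]_n=\psi(hn)$. The envelope equation associated with $u+i\dot u\approx\sqrt2\e e^{-i\Omega t}[\psi]$ is
\begin{equation}\label{nls}
i\psi_\tau=A\psi-2|\psi|^2\psi,\qquad A=-\partial_x^2+\kappa^2+\gamma\delta(x).
\end{equation}
It is globally well posed in $H^1(\mathbb R)$ \cite{GHW04,LC08}. It conserves $\int|\psi|^2$ and
\[
\mathcal E(\psi)=\int\big(|\psi_x|^2+\kappa^2|\psi|^2-|\psi|^4\big)\,dx+\gamma|\psi(0)|^2 .
\]
It has the stationary solution
\[
Q(x)=\kappa\sech\Big(\kappa|x|-\operatorname{artanh}\frac{\gamma}{2\kappa}\Big),\qquad \int Q^2=2\kappa+\gamma=2 .
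\]

A breather of fixed speed has a fixed wave number $q\in(0,\pi)$ with $\omega''(q)>0$. To leading order it is $2\e\re\{a(\e(n-vt))e^{i(qn-\omega t)}\}$, where $\omega=\omega(q)$, $a=a_0\sech$, and $a_0>0$ depends on $q$ and $C$ \cite{GM06}. We shall allow any Schwartz envelope $a$. Adding the linearly scattered wave gives
\begin{equation}\label{u0}
u^0_n=2\e\re\Big\{e^{-i\omega t}\Big(a(\e(n-vt))e^{iqn}+\mathcal R\,a(\e(|n|-vt))e^{iq|n|}\Big)\Big\}.
\end{equation}
The scattered wave is negligible before the collision, which lasts a time of order $1/\e$. We measure the excitation of the LLM by
\[
Z=\sum_n\phi_nu_n,\qquad z=\tfrac12\big(Z+i\dot Z/\wL\big)e^{i\wL t},\qquad\text{so that}\quad Z=2\re(ze^{-i\wL t}).
\]

\section{Interaction of moving breathers with the impurity}

\subsection{Results}

\emph{1. A repulsive impurity traps a slow breather.}

\begin{theorem}\label{t1}
Let $0<C<3/4$ and $D\ge1$. There are $K,\gamma_0>0$ with the following property. For each $\gamma\in(0,\gamma_0)$ there is $K_\gamma$ such that, for all sufficiently small $\e$, equation (\ref{kg}) with $\alpha=\gamma Ch>0$ has exact solutions $b$ and $u$ satisfying (a)--(c).

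(a) The solution $b$ is an NLLM. It is even in $n$ and in $t$, has period $2\pi/\Omega$, and
\[
\|b+i\dot b-\sqrt2\e e^{-i\Omega t}[Q]\|\le K_\gamma\e^{3/2}.
\]

(b) The solution $u$ is a moving breather that starts $D$ widths away from the impurity. There are $t_0<0$, a phase $\vartheta(t)$, and a function $X(t)$ increasing from $X(t_0)=-D$ to $X(\infty)=0$, such that for all $t\ge t_0$
\[
u+i\dot u=\mathcal B\big(X,\sqrt{\gamma/2}\,|\tanh X|,\vartheta\big)+\mathsf r,\qquad
\|\mathsf r\|\le K\gamma\e^{1/2},\quad \|\mathsf r\|_\infty\le K\gamma\e .
\]
The velocity of the centre is $\frac12\sqrt{\alpha|\ares|}\,|\tanh X|$, with relative error at most $K\gamma$.

(c) The trapping is complete and permanent. We have $H(\bu)=H(\mathbf b)$ and, for some $\lambda\ge\e^2/K_\gamma$,
\[
\|\bu(t)-\mathbf b(t)\|\le K_\gamma\e^{1/2}e^{-\lambda t}\qquad\text{for all } t\ge0 .
\]
\end{theorem}

The remainder in (b) has relative size $\gamma$, much smaller than the initial thrust $p\sim\sqrt\gamma$. The initial amplitude at the impurity, relative to that of the breather, is $O(e^{-D}+K\gamma)$ and can be made as small as desired. Fixing $\gamma$ and varying $\e$ covers every sufficiently small $\alpha>0$. The coupling $C=0.13$ of \cite{CPAR02} is included.

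\medskip
\emph{2. A breather of fixed speed excites the impurity through its second harmonic.}

\begin{theorem}\label{t2}
Fix $C>0$, $\alpha\ge-1$ with $\alpha\ne0$, a Schwartz function $a$, and $K_0>0$. Let $q$ range over a compact subset of $(0,\pi)$, and put $T=\e^{-3/2}$. Let $u$ solve (\ref{kg}) with
\[
\|\bu(-T)-\bu^0(-T)\|\le K_0\e,\qquad |z(-T)|\le K_0\e^{5/4}.
\]
Then, for small $\e$ and uniformly in $q$,
\begin{equation}\label{rest}
\sup_{|t|\le T}\|\bu-\bu^0\|\le K\e,\qquad \frac2T\int_{T/2}^T\|u-Z\phi\|_-^2\,dt\le K\e^{7/2}.
\end{equation}
For $T/2\le t\le T$,
\begin{equation}\label{law}
z(t)=\frac{3iJ\e}{4\wL v}\int_{\mathbb R}a(\xi)^2e^{-i\sigma\xi}\,d\xi+O(\e^{5/4}),\qquad \sigma=\frac{\wL-2\omega}{\e v}.
\end{equation}
The constant $J$ never vanishes. With $\Lambda=\wL^2-\omega(2q)^2$, it is
\begin{equation}\label{J}
J=\alpha\phi_0\Big\{\mathcal T^2\Big(1+\frac{1-2\cos q}{\Lambda}\Big)-\frac{4C\mathcal R\sin^2q}{(\wL^2-1)\Lambda}\Big\}.
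\end{equation}
\end{theorem}

By (\ref{rest}), only the LLM remains near the impurity at order $\e$. For a breather, the integral in (\ref{law}) is $a_0^2\pi\sigma/\sinh(\pi\sigma/2)$. Thus \emph{the impurity keeps an amplitude of the order of the incident one if and only if $\wL=2\omega+O(\e)$.} This is impossible for $\alpha<0$. Whenever $4\omega^2>1+4C$, it happens at
\[
\alpha=\sqrt{(4\omega^2-1)(4\omega^2-1-4C)}>0 .
\]
For $C=0.13$ and $q=\pi/3$ this is $\alpha\approx3.25$, outside the range $|\alpha|\le1$ explored in \cite{CPAR02}.

\subsection{Removal of the quadratic force}

Both proofs use a normal form of Shatah's type \cite{S85}, applied to homogeneous chains in \cite{GM06}. Put $\mathcal J\bu=(\dot u,-Lu)$. The group $e^{t\mathcal J}$ preserves the harmonic energy, so it is bounded on $\ell^2$.

\begin{lemma}\label{nf}
There are symmetric bilinear maps $B,P$ such that $\mathbf y=\bu+B(\bu,\bu)$ satisfies
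\begin{equation}\label{y}
\dot{\mathbf y}=\mathcal J\mathbf y+\alpha P(\bu,\bu)+N(\bu),\qquad N(0)=0 .
\end{equation}
For $l=2,\infty$, and uniformly for bounded $\alpha$,
\begin{gather*}
\|B(\bu,\mathbf v)\|_{\ell^l}\le K\|\bu\|_\infty\|\mathbf v\|_{\ell^l},\qquad
\|P(\bu,\mathbf v)\|_+\le K\|\bu\|_\infty\|\mathbf v\|_\infty,\\
\|N(\bu)-N(\mathbf v)\|\le Km^2\|\bu-\mathbf v\|\qquad\text{if }\|\bu\|_\infty,\|\mathbf v\|_\infty\le m\le1 .
\end{gather*}
\end{lemma}

\emph{Proof.} Write $\mathcal J=\mathcal J_0-\alpha E$, with $E\bu=(0,u_0\delta_{n0})$. We solve
\[
\mathcal J_0B(\bu,\bu)-2B(\mathcal J_0\bu,\bu)=(0,\tfrac32u^2).
\]
In Fourier variables that diagonalise $\mathcal J_0$, this amounts to dividing by $\omega(k+k')\pm\omega(k)\pm\omega(k')$. None of these vanishes, because $\omega$ is even and the triangle inequality gives
\[
\omega(k)+\omega(k')\ge\sqrt{4+4C(|\sin\tfrac k2|+|\sin\tfrac{k'}2|)^2}>\omega(k+k').
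\]
The symbols are therefore periodic and analytic. Hence $B(\bu,\mathbf v)_n=\sum_{j,j'}B_{jj'}(\bu_{n+j},\mathbf v_{n+j'})$ with exponentially decaying coefficients. Differentiating $\mathbf y$ gives (\ref{y}) with
\begin{align*}
P(\bu,\bu)&=EB(\bu,\bu)-2B(E\bu,\bu)+(0,\tfrac32u_0^2\delta_{n0}),\\
N(\bu)&=\big(0,w(g(u)-\tfrac32u^2)\big)+2B\big((0,wg(u)),\bu\big).
\end{align*}
The bounds follow from the decay of the coefficients. $\square$

\subsection{Justification of the trapping}

We prove Theorem \ref{t1} in four steps. We find the instability of $Q$, construct an exact lattice solution that converges to the NLLM, continue it backwards in time, and identify its past as a moving breather. In Steps 1--3, $\gamma\in(0,1)$ is fixed and constants may depend on it. We write $\ip fg=\re\int f\bar g$.

\medskip
\emph{Step 1: the linearisation at $Q$.} Let $L_+=A-6Q^2$ and $L_-=A-2Q^2$. For $f=f_1+if_2$ put
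\[
\mathcal L(s)f=(A+is)f-4Q^2f-2Q^2\bar f=(L_+f_1-sf_2)+i(L_-f_2+sf_1).
\]
The following facts are essentially those of \cite{LC08}. We prove the form that we need.

\begin{lemma}\label{spec}
$L_+$ is injective. There is exactly one $s=\mu_0>0$ for which $\mathcal L(s)$ has a kernel. This kernel is a real line $\mathbb Rf$, and $if$ is not in the range of $\mathcal L(\mu_0)$.
\end{lemma}

\emph{Proof.} On $x>0$, the function $Q'$ is the decaying solution of $L_+y=0$. It has one zero, and $Q'(0+)=\gamma Q(0)/2>0$. By Sturm's theorem, $L_+$ has one negative eigenvalue and no kernel on odd functions.

For even functions, split $H^1(0,\infty)=H^1_0\oplus\mathbb RQ'$. The splitting is orthogonal for the form of $L_+$, whose value on $Q'$ is
\[
Q'(0+)\big(\tfrac\gamma2Q'(0+)-Q''(0+)\big)=Q'(0+)Q(0)^3>0 .
\]
So again there is one negative eigenvalue and no kernel. Varying $\kappa$ at fixed $\gamma$ gives $L_+\partial_\kappa Q=-2\kappa Q$ and $\ip{L_+\partial_\kappa Q}{\partial_\kappa Q}=-2\kappa<0$. Hence $L_+\ge0$ on even functions orthogonal to $Q$. Also $L_-Q=0$ and $Q>0$, so $L_-\ge c$ on $Q^\perp$.

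Let $\mathcal L(s)f=0$ with $s>0$. If $f$ is even, then $f_1=-L_-f_2/s\perp Q$ and $\ip{L_+f_1}{f_1}+\ip{L_-f_2}{f_2}=0$. Thus $L_-f_2=0$, and then $f=0$.

If $f$ is odd, the equation is $(L_++s^2L_-^{-1})f_1=0$. The second min--max value of this operator is positive. The first is negative at $s=0$ and strictly increasing while it is nonpositive. It is positive for large $s$, since $L_-+s^2L_-^{-1}\ge2s$. So it vanishes exactly once.

Finally, suppose $\mathcal L(\mu_0)k=if$. Pair the real part with $f_1$ and the imaginary part with $-f_2$, and add. This gives $\ip{f_1}{f_2}=0$, whereas $\mu_0\ip{f_1}{f_2}=-\ip{L_-f_2}{f_2}<0$. $\square$

\medskip
\emph{Step 2: an exact solution for $t\ge0$.} We combine the elimination of harmonics used for static breathers \cite{BPP10} with a power series for the stable manifold, as in \cite{CFL03}.

For sequences put $|y|_0=h^{1/2}\|y\|$ and $|y|_1^2=|y|_0^2+h^{-1}\sum|y_{n+1}-y_n|^2$. Uniformly in $h$, the norm $|\cdot|_1$ controls the supremum and is an algebra norm. Sampling and piecewise linear interpolation $I$ are uniformly bounded between this norm and $H^1$. Moreover,
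\begin{equation}\label{small}
|(L-1)y|_0+|(w-1)y|_0\le K\e|y|_1,\qquad |(w-1)y|_1\le K\e^{1/2}|y|_1 .
\end{equation}

By (\ref{scal}), $L-\Omega^2=\e^2A_h$, where $A_h=-h^{-2}\Delta+\kappa^2+\gamma h^{-1}\delta_{n0}$. If $y$ and $Ay$ belong to $H^1$, then
\begin{equation}\label{cons}
\big|A_h[y]-[Ay]\big|_0+\|I[y]-y\|_{H^1}\le Kh\|Ay\|_{H^1}.
\end{equation}
Indeed, $y''=\gamma y(0)\delta+\tilde y$ with $\tilde y=\kappa^2y-Ay$, and $h^{-2}(\Delta[y])_n$ is the average of $y''$ against the hat function centred at $hn$. The delta cancels the impurity term exactly. The averages of $\tilde y$ differ from $[\tilde y]$ by at most $Kh\|\tilde y'\|_{L^2}$ in $|\cdot|_0$. The interpolation bound holds on each cell, since the corner of $y$ is at a node.

We look for $u(t)=U(\Omega t,e^{-\lambda t})$, with $\lambda=\mu\e^2/2\Omega$ and $\mu$ near $\mu_0$, in the algebra of real series
\[
U(\theta,\zeta)=\sum_{k\in\mathbb Z,\ j\ge0}U_{kj}e^{-ik\theta}\zeta^j,\qquad \sum|U_{kj}|_1<\infty .
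\]
Equation (\ref{kg}) becomes
\begin{equation}\label{harm}
(L-\varpi_{kj}^2)U_{kj}=w\,g(U)_{kj},\qquad \varpi_{kj}=k\Omega-ij\lambda .
\end{equation}

\emph{The harmonics $k\ne\pm1$.} For $k=0$ we have $\varpi_{kj}^2\le0$. For $|k|\ge2$ we have $|\varpi_{kj}|^2\ge4\Omega^2>1+4C+c$, because $C<3/4$. In both cases $|\varpi_{kj}^2-1-2C|\ge2C+c$. By (\ref{small}), $L-1-2C$ has norm at most $2C+K\e^{1/2}$ in both $|\cdot|_0$ and $|\cdot|_1$. A Neumann series then gives, in both norms,
\begin{equation}\label{R}
R_{kj}=(L-\varpi_{kj}^2)^{-1},\qquad \|R_{kj}\|\le K/(1+|\varpi_{kj}|^2).
\end{equation}
Write
\[
U=\e Y+\e^2W,\qquad Y=\sqrt2\re([\Psi]e^{-i\theta}),\qquad \Psi=\sum_j\Psi_j\zeta^j,
\]
where $\Psi$ has norm $\sum\|\Psi_j\|_{H^1}$ and $W$ has no harmonics $\pm1$. For bounded $\Psi$, the equations $W_{kj}=\e^{-2}R_{kj}w\,g(U)_{kj}$ define a contraction with constant $O(\e)$. Their solution is $W_{kj}=\frac32R_{kj}w(Y^2)_{kj}$, up to $O(\e)$ in the algebra.

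\emph{The first harmonic.} The remaining equations (\ref{harm}) hold if $\Psi=\mathcal M_\e(\Psi,\mu)$, where
\[
\mathcal M_\e(\Psi,\mu)_j=\sqrt2\,\e^{-3}IG_j\,w\,g(U)_{1j},\qquad
G_j=\Big(A_h+ij\mu+\frac{\e^2j^2\mu^2}{4\Omega^2}\Big)^{-1}.
\]
Since $|y|_1$ is equivalent to $|A_h^{1/2}y|_0$, the spectral theorem gives
\begin{equation}\label{G}
|G_jy|_1\le K|y|_0,\qquad |G_jy|_1\le\frac{K|y|_1}{1+j+\e^2j^2}.
\end{equation}
We claim that, uniformly on bounded sets,
\begin{equation}\label{lim}
\mathcal M_\e=\mathcal M_0+O(\e),\qquad \mathcal M_0(\Psi,\mu)_j=(A+ij\mu)^{-1}(2\Psi^2\bar\Psi)_j .
\end{equation}
As $Y^2$ has no first harmonic, $\e^{-3}g(U)_{1j}$ equals $(3YW-\frac76Y^3)_{1j}$ up to $O(\e)$ in the algebra. Only $k=0,\pm2$ occur in the leading part of $W$. We make three replacements.
\begin{enumerate}
\item Replace $R_{kj}$ by $R_{k0}$. The difference has norm $O(j\e^2)$, by (\ref{R}) and the resolvent identity. It enters only coefficients $j'\ge j$, where $G_{j'}$ compensates the factor $j$.
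\item Replace $R_{k0}$ by $(1-k^2)^{-1}$, and $w$ by $1$. By (\ref{small}) the error is $O(\e)$ in $|\cdot|_0$, which suffices by (\ref{G}). After this,
\begin{equation}\label{cubic}
W=\tfrac32[|\Psi|^2]-\tfrac12\re([\Psi^2]e^{-2i\theta}),\qquad
3YW-\tfrac76Y^3=\sqrt2\re\big(2[\Psi^2\bar\Psi]e^{-i\theta}-\tfrac43[\Psi^3]e^{-3i\theta}\big).
\end{equation}
\item Replace $IG_j[F]$ by $y=(A+ij\mu)^{-1}F$. We have $\|Ay\|_{H^1}+(1+j)\|y\|_{H^1}\le K\|F\|_{H^1}$. So (\ref{cons}) and (\ref{G}) bound the error by $K(h+\e^2)\|F\|_{H^1}$, uniformly in $j$.
\end{enumerate}
This proves (\ref{lim}).

The $\mu$-derivatives of $R_{kj}$ and $G_j$ also satisfy (\ref{R}) and (\ref{G}), and $g$ is entire. Each derivative of $\mathcal M_\e$ in $(\Psi,\mu)$ is therefore bounded on bounded sets, uniformly in $\e$. Interpolating with (\ref{lim}), these derivatives converge to those of $\mathcal M_0$.

\emph{Solution of the reduced equation.} Following \cite{CR71}, put $\Psi=\Psi_0+\beta\Phi$, with $\Psi_0$ real and even and $\Phi=\sum_{j\ge1}\Phi_j\zeta^j$. The constant term of $\mathcal M_\e$ depends only on $\Psi_0$, and it is real and even. We solve
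\[
\Psi_0=\mathcal M_\e(\Psi_0,\mu),\qquad
\Phi=\int_0^1\partial_\Psi\mathcal M_\e(\Psi_0+s\beta\Phi,\mu)\Phi\,ds,\qquad \ip{\Phi_1-f}{f}=0
\]
for $(\Psi_0,\Phi,\mu)$. At $\e=\beta=0$, a solution is $(Q,f\zeta,\mu_0)$.

The derivative of the system there is the identity plus a compact operator, because $Q$ decays and $\|(A+ij\mu_0)^{-1}\|\to0$ as $j\to\infty$. It is triangular in $j$. Up to the factors $(A+ij\mu_0)^{-1}$, its diagonal blocks are
\[
L_+\quad(j=0),\qquad (k,m)\mapsto\big(\mathcal L(\mu_0)k+imf,\ip kf\big)\quad(j=1),\qquad \mathcal L(j\mu_0)\quad(j\ge2).
\]
They are injective by Lemma \ref{spec}, so the derivative is invertible. The contraction principle gives a locally unique solution for all small $\beta$ and $\e\ge0$.

Fix a small $\beta>0$, and call this solution $(\Psi^\e,\mu_\e)$. By (\ref{lim}) it is within $O(\e)$ of $(\Psi^0,\mu_0)$, where $\Psi^0=Q+\beta f\zeta+\cdots$. The function $\psi(\tau)=\Psi^0(e^{-\mu_0\tau})$ is a nonconstant solution of (\ref{nls}) that tends to $Q$ in $H^1$.

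By (\ref{harm}), $\sum|\varpi_{kj}|^2|U_{kj}|_1<\infty$. So $u(t)=U(\Omega t,e^{-\lambda t})$, for $t\ge0$, and $b(t)=U(\Omega t,0)$ are exact solutions of (\ref{kg}). By (\ref{R}) and (\ref{G}), the sums $\sum|\varpi_{kj}||W_{kj}|_1$ and $\sum j\|\Psi^\e_j\|_{H^1}$ are bounded, which controls $\dot u$. This gives (a) and the estimate in (c). The equality of the energies follows from the continuity of $H$ on $\ell^2$.

Finally, $|e^{-j\mu_\e\tau}-e^{-j\mu_0\tau}|\le K\e$ for all $j,\tau\ge0$. Hence, for all $t\ge0$,
\begin{equation}\label{close}
\big\|u+i\dot u-\sqrt2\e e^{-i\Omega t}[\psi(\tau)]\big\|\le K\e^{3/2}.
\end{equation}

\medskip
\emph{Step 3: continuation to the past.} Extend $u$ and $\psi$ to negative times by their equations. We show that (\ref{close}) holds on any fixed interval $-\tau_1\le\tau\le0$, with $K$ depending on $\tau_1$.

The flow of (\ref{nls}) is smooth on $H^1$, because the nonlinearity is a polynomial on that algebra. Also, $\psi$ is a smooth $H^1$-valued function for $\tau>0$. By time translation it is smooth for all $\tau$, and then $A\psi\in H^1$.

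With $\theta=\Omega t$ and $Y=\sqrt2\re([\psi]e^{-i\theta})$, put
\[
u^{\rm a}=\e Y+\tfrac32\e^2\Big(R_{00}w[|\psi|^2]+\re\big(e^{-2i\theta}R_{20}w[\psi^2]\big)\Big)+\tfrac{\sqrt2}6\e^3\re\big([\psi^3]e^{-3i\theta}\big).
\]
Insert this in (\ref{kg}). The terms of order $\e^2$ cancel exactly. Those of order $\e^3$ cancel up to $O(\e^4)$ in $|\cdot|_0$, by (\ref{nls}), (\ref{small}), (\ref{cons}) and (\ref{cubic}). The residual is therefore $O(\e^{7/2})$ in $\ell^2$. So $\mathbf y^{\rm a}=\bu^{\rm a}+B(\bu^{\rm a},\bu^{\rm a})$ satisfies (\ref{y}) up to an error of that size.

At $t=0$ we have $\|\bu-\bu^{\rm a}\|\le K\e^{3/2}$. As long as $\|\bu-\bu^{\rm a}\|\le\e$, both states are $O(\e)$ in $\ell^\infty$. By Lemma \ref{nf}, $\|\mathbf y-\mathbf y^{\rm a}\|$ is then comparable to $\|\bu-\bu^{\rm a}\|$. Since $\alpha=O(\e)$, the nonlinear terms of (\ref{y}) have Lipschitz constant $O(\e^2)$. Gronwall's inequality gives
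\[
\|\bu-\bu^{\rm a}\|\le K(\e^{3/2}+\e^{7/2}|t|)e^{K\e^2|t|}.
\]
This is $O(\e^{3/2})$ on our interval, so the assumed bound persists and (\ref{close}) follows.

\medskip
\emph{Step 4: the past is a moving breather.} Now $\gamma$ is small, and constants do not depend on it. We use modulation equations as in \cite{HZ07}. Since the approach to $Q$ takes infinite time, we need error bounds that vanish at $Q$.

Let $S_X=\sech(x-X)$ and $y=x-X$. Subscripts $1,2$ on $\eta$ and $k$ denote real and imaginary parts. We use two classical facts.

(i) Under the constraint $\int|\psi|^2=2$, the minimisers of $\int(|\psi_x|^2-|\psi|^4)$ are the functions $e^{i\vartheta}S_X$, and minimising sequences approach this family in $H^1$ \cite{CL82}.

(ii) For $k\in H^1$ \cite{W85},
\begin{equation}\label{coer}
\int\big(|k_x|^2+|k|^2-6S_X^2k_1^2-2S_X^2k_2^2\big)\ge c\|k\|_{H^1}^2-K\big(\ip{k_1}{S_X}^2+\ip{k_1}{yS_X}^2+\ip{k_2}{S_X}^2\big).
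\end{equation}

Our solution has $\int|\psi|^2=2$ and $\mathcal E(\psi)=\mathcal E(Q)$. Also $Q=S_0+\eta_*$, where $\eta_*$ is real, even and $O(\gamma)$ in $H^1$. By (i) and the implicit function theorem, for all $\tau\in\mathbb R$,
\[
\psi=e^{i\vartheta+ipy}(S_X+\eta),\qquad \ip{\eta_1}{yS_X}=\ip{\eta_2}{S_X}=\ip{\eta_2}{S_X'}=0 .
\]
The parameters are $C^1$ in $\tau$, and $\sup_\tau(|p|+\|\eta\|_{H^1})\to0$ as $\gamma\to0$. The state $Q$ corresponds to $(X,p,\eta)=(0,0,\eta_*)$, so $X\to0$ as $\tau\to\infty$. Put
\[
\rho=|\tanh X|,\qquad k=\eta-\eta_*,\qquad d=\|k\|_{H^1}.
\]

\emph{Equations for the parameters.} In this step, dots denote $\tau$-derivatives. As a function of $(y,\tau)$, $\chi=S_X+\eta$ satisfies
\[
i\chi_\tau=(m+\dot py)\chi+i(\dot X-2p)\chi_y-\chi_{yy}+\chi-2|\chi|^2\chi+\gamma\delta(y+X)\chi,
\]
where $m=\dot\vartheta-p\dot X+p^2+\kappa^2-1$. Pair the real part with $S_X$ and $S_X'$, and the imaginary part with $yS_X$. The left sides vanish. We obtain a linear system for $(m,\dot p,\dot X-2p)$, with matrix $\operatorname{diag}(2,-1,-1)+O(\|\eta\|_{H^1})$.

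In the last two equations, the linearised homogeneous NLS contributes nothing. This follows from the orthogonality conditions and the identities
\[
(-\partial_x^2+1-6S_X^2)S_X'=0,\qquad (-\partial_x^2+1-2S_X^2)(yS_X)=-2S_X' .
\]
Dropping these terms and solving the system, we find
\begin{equation}\label{mod}
\dot X=2p+F_1,\qquad \dot p=\gamma\sech^2X\tanh X+F_2 .
\end{equation}
Regard $\eta$ as a function of $x$. Then $F_i(X,\eta,\gamma)$ is smooth and vanishes to second order at $(\eta,\gamma)=0$. Its derivatives are bounded uniformly in $X$, since $X$ enters only through translates of Schwartz functions. As $Q$ is stationary, $F_i(0,\eta_*,\gamma)=0$. Varying first $X$ and then $\eta$ gives
\begin{equation}\label{F}
|F_1|+|F_2|\le K(\gamma^2\rho+\gamma d+d^2).
\end{equation}

\emph{Energy.} Put $F_0(X,\eta)=\mathcal E(S_X+\eta)-\mathcal E(S_X)$. It has the same smoothness, and it also vanishes to second order at $(\eta,\gamma)=0$. The equality $\mathcal E(\psi)=\mathcal E(Q)$ reads
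\begin{equation}\label{en}
2p^2+4p\ip{\eta_1}{\partial_x\eta_2}+F_0(X,\eta)-F_0(0,\eta_*)=\gamma\rho^2 .
\end{equation}
The function $F_0(X,\eta_*)$ is even in $X$, and $Q$ is a critical point of $\mathcal E$. Hence
\[
|F_0(X,\eta_*)-F_0(0,\eta_*)|\le K\gamma^2\rho^2,\qquad \|\partial_\eta F_0(X,\eta_*)\|\le K\gamma\rho .
\]
The rest of the expansion of $F_0(X,\eta_*+k)$ in $k$ is the left side of (\ref{coer}) plus $o(1)d^2$, as $\gamma\to0$.

The orthogonality conditions give $\ip{k_2}{S_X}=0$ and $|\ip{k_1}{yS_X}|\le K\gamma\rho$. Subtracting the norm identities $2\ip{\eta_1}{S_X}=-\int|\eta|^2$ and $2\ip{\eta_*}{S_0}=-\int\eta_*^2$ gives $|\ip{k_1}{S_X}|\le o(1)d+K\gamma\rho$. The second term in (\ref{en}) is at most $K|p|(\gamma+d)d$. So (\ref{coer}) and Young's inequality give $cd^2+2p^2\le\gamma\rho^2+K\gamma^2(\rho^2+p^2)$, and therefore
\begin{equation}\label{cone}
cd^2+2p^2\le\gamma\rho^2(1+K\gamma).
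\end{equation}
If $X$ vanished at some time, then $\psi=e^{i\vartheta}Q$ would be stationary, which it is not. After the reflection $n\to-n$ if necessary, $X<0$ at all times.

\emph{The trajectory.} Define $\nu$ by $p=\sqrt{\gamma/2}\,\rho(1-\nu)$. By (\ref{cone}),
\begin{equation}\label{nu}
-K\gamma\le\nu\le2+K\gamma,\qquad d^2\le K\gamma\rho^2(|\nu|+\gamma).
\end{equation}
Then (\ref{F}) gives $|F_i|\le K\gamma\rho\,\Theta$, where $\Theta=\gamma+\sqrt{\gamma|\nu|}+\rho|\nu|$. In the time $s=\sqrt{2\gamma}\,\tau$, equations (\ref{mod}) become
\begin{equation}\label{ode}
\frac{dX}{ds}=\rho\big(1-\nu+O(\sqrt\gamma\,\Theta)\big),\qquad \frac{d\nu}{ds}=(1-\rho^2)\nu(2-\nu)+O(\Theta).
\end{equation}
Choose $\rho_0<1/2$ small and $K_1$ large, so that $d\nu/ds\ge\nu/4$ whenever $\rho\le\rho_0$ and $K_1\gamma\le\nu\le3/2$. Let $(s_0,\infty)$ be the maximal interval of this form on which $\rho<\rho_0$.

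Suppose $\nu\ge K_1\gamma$ somewhere in that interval. Then $\nu\ge3/2$ from some time on, so $X$ eventually decreases. This contradicts $X<0$ and $X\to0$. Hence $|\nu|\le K\gamma$ on $(s_0,\infty)$. In particular $dX/ds\ge\rho/2$ there, so $s_0$ is finite and $\rho(s_0)=\rho_0$.

Now go backwards from $s_0$. While $|\nu|\le1/4$ we have $dX/ds\ge\rho_0/2$, so $X=-D$ is reached within a time $2D/\rho_0$. Since $|d\nu/ds|\le K(|\nu|+\gamma)$, Gronwall's inequality gives $|\nu|\le K_D\gamma$ over that time. For $\gamma<\gamma_0(D)$ this is less than $1/4$, as required.

By (\ref{nu}), $\|\eta\|_{H^1}+|\nu|\le K_D\gamma$ from the time at which $X=-D$ onwards. That value of $\tau$ does not depend on $\e$, so Step 3 applies. (Reducing $\beta$, we may assume that it is negative.) Sampling $\psi$ and using (\ref{close}), with $\e$ small in terms of $\gamma$ and $D$, gives the bounds in (b).

By (\ref{ode}), the velocity $h^{-1}dX/dt$ equals $\e\sqrt{C\gamma/2}\,\rho\,(1+O(K_D\gamma))$. Since $\alpha|\ares|=2C\gamma\e^2(1+O(\e^2))$, this is the stated value. Theorem \ref{t1} is proved. $\square$

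\subsection{Justification of the excitation law}

We now prove Theorem \ref{t2}. All time integrals are over subintervals of $[-T,T]$.

\medskip
\emph{Step 1: phonons leave the impurity.} Let $\Pi$ be the orthogonal projection onto $\phi^\perp$. For $0<|x|<1$ put $\varkappa=C(1/x-x)$. The resolvent of $L$ at $1+2C-C(x+1/x)$ has the kernel
\[
\frac{x^{|n-m|}-x^{|n|+|m|}}{\varkappa}+\frac{x^{|n|+|m|}}{\varkappa+\alpha}.
\]
The first term is at most $(|n|+|m|)/C$ in modulus. On $|x|=1$ the number $\varkappa$ is imaginary, so $|\varkappa+\alpha|\ge|\alpha|$. The only pole, $x=r$, is removed by $\Pi$. Thus the resolvents of $L$ and $\mathcal J$, composed with $\Pi$, are uniformly bounded from $\|\cdot\|_+$ to $\|\cdot\|_-$.

This gives Kato's smoothing estimate \cite{K66}. If $\mathbf e=\Pi\mathbf e$ and $\dot{\mathbf e}=\mathcal J\mathbf e+\Pi(\mathbf f_1+\mathbf f_2)$, then
\begin{equation}\label{kato}
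\sup_t\|\mathbf e\|+\Big(\int\|\mathbf e\|_-^2\Big)^{1/2}\le K\Big\{\|\mathbf e(-T)\|+\int\|\mathbf f_1\|+\Big(\int\|\mathbf f_2\|_+^2\Big)^{1/2}\Big\}.
\end{equation}
Indeed, Plancherel's theorem in time bounds the local norm in terms of $\mathbf f_2$, and the energy identity then bounds the supremum. Duality gives the bound in terms of the initial datum, and Duhamel's formula gives the one in terms of $\mathbf f_1$.

\medskip
\emph{Step 2: the radiation.} By Taylor's formula and $v=\omega'(q)$, the residual $\ddot u^0+Lu^0$ is $O(\e^{5/2})$ in $\ell^2$, apart from a term at $n=0$. That term is $O(\e^2(1+\e|t|)^{-2})$, because $2iC\mathcal R\sin q=\alpha\mathcal T$. Hence $\int\|\ddot u^0+Lu^0\|\,dt\le K\e$. Also
\begin{equation}\label{near}
u_n^0=2\e\re\big(a(-\e vt)\varphi_ne^{-i\omega t}\big)+O(\e^2|n|),
\end{equation}
and the same holds after one time derivative. Since $\varphi\perp\phi$, we get $(1-\Pi)\bu^0=O(\e^2)$.

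Suppose that $\|\bu-\bu^0\|\le M\e$ up to some time, where $M>K_0$ will be chosen below. We write $K_M$ for constants that depend on $M$. Up to that time $\|\bu\|_\infty\le K_M\e$, and Lemma \ref{nf} gives
\[
\|N(\bu)\|\le K\e^{5/2}+K_M\e^3,\qquad \|P(\bu,\bu)\|_+\le K_M\e^2 .
\]
Apply (\ref{kato}) to $\mathbf e=\Pi(\mathbf y-\bu^0)$. As $T=\e^{-3/2}$,
\begin{equation}\label{e}
\sup_t\|\mathbf e\|+\Big(\int\|\mathbf e\|_-^2\Big)^{1/2}\le K\e+K_M\e^{5/4}.
\end{equation}
Moreover,
\begin{equation}\label{dec}
\bu=\bu^0+(Z,\dot Z)\phi+\mathbf e+\mathbf e',\qquad \mathbf e'=-(1-\Pi)\bu^0-\Pi B(\bu,\bu),
\end{equation}
where $\|\mathbf e'\|_\infty\le K_M\e^2$ and $\|\mathbf e'\|\le K_M\e^{3/2}$.

\medskip
\emph{Step 3: the local mode.} Equation (\ref{kg}) gives exactly
\[
\dot z=\frac{i}{2\wL}e^{i\wL t}\sum_nw_n\phi_n\,g(u_n).
\]
In particular $|z|\le K_M\e$ and $|\dot z|\le K_M\e^2$. Insert (\ref{dec}) and (\ref{near}), and integrate in time.

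The cubic and higher terms of $g$, the terms containing $\mathbf e'$, and the error in (\ref{near}) contribute at most $K_M\e^3T=K_M\e^{3/2}$. By (\ref{e}) and the Cauchy--Schwarz inequality, the terms containing $\mathbf e$ contribute at most $K_M\e^2T^{1/2}=K_M\e^{5/4}$.

Each remaining term is an exponential in $t$, multiplied by a coefficient of size $K_M\e^2$ whose derivative has size $K_M\e^3$. The frequencies are
\[
\pm\wL,\quad 3\wL,\quad \pm\omega,\quad \wL\pm2\omega,\quad 2\wL\pm\omega .
\]
When the frequency is bounded away from zero, integration by parts bounds the contribution by $K_M\e^{3/2}$. Only $\wL-2\omega$ and $2\wL-\omega$ can be small. With $J=\sum w_n\phi_n\varphi_n^2$ and a bounded constant $J'$, we obtain
\begin{equation}\label{zint}
z(t)=\frac{3iJ\e^2}{4\wL}\int_{-T}^ta(-\e vs)^2e^{i(\wL-2\omega)s}\,ds
+J'\e\int_{-T}^ta(-\e vs)\,\bar z(s)\,e^{i(2\wL-\omega)s}\,ds+O(K_M\e^{5/4}).
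\end{equation}

If $|2\wL-\omega|\ge1/2$, the second term is absorbed in the error by the same integration by parts. Otherwise $2\omega-\wL>1$, and the first term is $O(\e^2)$. Since $\e\int|a(-\e vs)|\,ds\le K$, Gronwall's inequality then gives $|z|\le K_M\e^{5/4}$. In both cases, (\ref{zint}) holds without its second term.

It follows that $|z|\le K\e+K_M\e^{5/4}$. By (\ref{e}) and (\ref{dec}), $\|\bu-\bu^0\|$ obeys a bound of the same form. Choose $M>2K$ and then $\e$ small. The assumed bound is then strictly improved, so it holds on all of $[-T,T]$.

For $t\ge T/2$, the norm $\|u^0\|_-$ is smaller than any power of $\e$, so (\ref{e}) and (\ref{dec}) give (\ref{rest}). The substitution $\xi=-\e vs$ in (\ref{zint}) gives (\ref{law}).

\medskip
\emph{Step 4: the constant $J$.} We have
\[
\varphi_n^2+\varphi_{-n}^2=(\mathcal T^2+\mathcal R^2)e^{2iq|n|}+e^{-2iq|n|}+2\mathcal R,\qquad
\sum_nr^{|n|}e^{ik|n|}=\frac{\alpha-2iC\sin k}{\wL^2-\omega(k)^2}.
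\]
The identities $\mathcal T^2+\mathcal R^2+1=2(\mathcal T^2-\mathcal R)$ and $\mathcal T^2+\mathcal R^2-1=2\mathcal T\mathcal R$ then give
\[
\frac J{\phi_0}=\alpha\mathcal T^2+\frac{\alpha(\mathcal T^2-\mathcal R)-2iC\mathcal T\mathcal R\sin2q}{\Lambda}+\frac{\alpha\mathcal R}{\wL^2-1}.
\]
Using $2iC\mathcal R\sin q=\alpha\mathcal T$, we obtain (\ref{J}). In that formula the coefficients of $\mathcal T^2$ and $\mathcal R$ are real, and the second is not zero. The ratio
\[
\frac{\mathcal T^2}{\mathcal R}=\frac{-4C^2\sin^2q}{\alpha(2iC\sin q-\alpha)}
\]
is not real. Hence $J\ne0$. $\square$

\section{Conclusions}

A repulsive impurity in the Morse chain can do two things that the picture of \cite{CPAR02} excludes: a) it can trap a slow breather completely and for all time; b) it can be left oscillating by a faster breather, with an amplitude of the order of the incident one, long after the collision. The first disproves the necessity of $\ares<\alpha<0$ and the conjecture on vibration patterns. The second shows that, at fixed speed and small amplitude, only the zigzag mode can be excited at leading order.

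The trapping in Theorem \ref{t1} is unstable, since $u(-t)$ departs from the same NLLM. The theorem concerns particular solutions with a critical velocity, which a numerical scan would be unlikely to hit. By continuity, sufficiently close data stay trapped for any prescribed time. The excitation in Theorem \ref{t2} occurs for an open set of data, but it retains only a fraction of order $\e$ of the energy and is proved up to times $\e^{-3/2}$. Neither theorem is claimed at the frequency $\wb=0.8$ of the simulations. The other part of the trapping hypothesis, that an NLLM must exist, is consistent with Theorem \ref{t1}.

In the Peyrard--Bishop model of DNA \cite{PB89}, $\alpha>0$ describes a base pair that is more strongly bound than its neighbours. Our results show that this property alone does not prevent the pair from retaining the energy of a moving breather.

\end{document}
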